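\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\setlist[enumerate]{font=\normalfont,label=(\roman*)}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\BF}{BF}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\uK}{\underline{K}}
\newcommand{\C}{\mathbb{C}}
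\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\ox}{\otimes}

\title{Flow equivalence for C*-correspondences and the Cuntz splice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the symbol expansions of Parry and Sullivan to $C^*$-correspondences and study the flow equivalence that they generate together with gauge-equivariant Morita equivalence. We prove two noncommutative versions of Franks' classification theorem, for coefficient algebras in the bootstrap class whose $K$-groups are direct sums of cyclic groups. When the Cuntz--Pimsner algebra and its core are Kirchberg algebras, a complete invariant is total $K$-theory with a distinguished Bowen--Franks submodule. For mixing correspondences over AF algebras, the $K$-theory of the Cuntz--Pimsner algebra is a complete invariant. No determinant appears, so the Cuntz splice of a strongly connected finite graph is a flow equivalence of correspondences. We also show that strong shift equivalence of regular and full correspondences is generated by in-splits and Morita equivalences, but not by splittings alone.
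\end{abstract}

\maketitle
\parskip=6pt
\parindent=0pt

\section{Introduction}

The subject of this paper is the classification of noncommutative dynamical systems by moves. Brix, Mundey, and Rennie \cite{BMR} carried the state splittings of symbolic dynamics over to $C^*$-correspondences. They asked whether their splittings generate strong shift equivalence, and whether the moves connected with flow equivalence, symbol expansion and the Cuntz splice, have counterparts for correspondences. We answer the first question for regular and full correspondences, and we develop the second into a classification up to flow equivalence.

For shifts of finite type the theory is classical. Williams \cite{Williams} showed that splittings generate conjugacy, and Parry and Sullivan \cite{PS} showed that conjugacy and \emph{symbol expansion} generate flow equivalence. Franks \cite{Franks} then proved that a nontrivial irreducible shift with adjacency matrix $\mathsf A$ is determined up to flow equivalence by two invariants: the Bowen--Franks group $\coker(1-\mathsf A)$ \cite{BF} and the sign of $\det(1-\mathsf A)$.

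The Cuntz--Krieger algebra $\cO_{\mathsf A}$ remembers only the first of these. The \emph{Cuntz splice} reverses the sign, and R\o rdam \cite{Rordam} proved that it preserves the Morita class of $\cO_{\mathsf A}$. It is therefore a move on $C^*$-algebras with no explanation in classical dynamics. Matsumoto and Matui \cite{MM} showed that the sign is recovered from the diagonal subalgebra.

A general correspondence has no diagonal, and the role of conjugacy is played by gauge-equivariant Morita equivalence of Cuntz--Pimsner algebras. Strong shift equivalence implies this relation \cite{MPT,BMR,BDR}, and recent work has concentrated on comparing it with the variants of shift equivalence \cite{KK,CDE,BDR,BD}. We add symbol expansions, which change the gauge action, and we call the resulting relation \emph{flow equivalence}. For directed graphs, our expansions are among the delays of Bates and Pask \cite{BP}.

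Flow equivalence preserves the Morita class of the Cuntz--Pimsner algebra $\cO_X$. It also preserves the image of the total $K$-theory of the coefficient algebra in that of $\cO_X$, which we call the \emph{Bowen--Franks module}. This second invariant is not determined by the first. For instance, the doubling map on the circle has a $C^*$-algebra that is Morita equivalent to a Cuntz--Krieger algebra, but it is not flow equivalent to any directed graph.

Our main results say that in two large classes there are no further invariants. Theorem~\ref{thm:pi} treats correspondences for which $\cO_X$ and its core are Kirchberg algebras. Theorem~\ref{thm:AF} treats mixing correspondences over AF algebras, a class that contains the primitive graphs. In particular, the Cuntz splice is a composition of symbol expansions, their inverses, and gauge-equivariant Morita equivalences.

As in Franks' proof and the positive $K$-theory of Boyle and Wagoner \cite{BW}, we realise elementary matrix operations on $1-[X]$ by moves. The determinant disappears because a coefficient algebra may have $K$-theory of infinite rank, and an Eilenberg swindle then makes every invertible matrix a product of elementary ones. For AF algebras the swindle is incompatible with positivity on a basis, so we carry it out among the infinitesimals of a dimension group. The analytic input is the classification of automorphisms by Evans, Bratteli, and Kishimoto \cite{EK,BK}, and by Nakamura and Gabe--Szab\'o \cite{Nakamura,GS}.

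The classification has limits. We assume that the $K$-groups of the coefficient algebra are direct sums of cyclic groups, as they are for every topological graph whose vertex space is totally disconnected or a finite complex. Simple stably finite cores outside the class of Theorem~\ref{thm:AF} are covered only after tensoring with $\cO_\infty$. Our arguments also depend on completions, so they do not bear on the Cuntz splice for Leavitt path algebras.

Section~\ref{sec:prelim} fixes conventions and states the results that we quote. Section~\ref{sec:sse} contains the decomposition theorem for strong shift equivalence. Symbol expansions and the Bowen--Franks module are introduced in Section~\ref{sec:flow}, and the two classification theorems are proved in Sections~\ref{sec:pi} and~\ref{sec:AF}.

\section{Correspondences, cores, and \texorpdfstring{$K$}{K}-theory}\label{sec:prelim}

We first collect the facts about Cuntz--Pimsner algebras and Kasparov theory on which the rest of the paper relies.

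\subsection{Correspondences and their cores}
All $C^*$-algebras are separable, and all correspondences are countably generated and nondegenerate. An $A$--$B$-correspondence $X$ is \emph{proper} if $A$ acts by elements of the algebra $\End^0_B(X)$ of compact operators, and \emph{regular} if in addition this action is injective. It is \emph{full} if its inner products span a dense subspace of $B$. \emph{Unless we say otherwise, a correspondence over a single algebra is regular and full.}

Let $X$ be a correspondence over $A$, and let $(\iota_A,\iota_X)$ be its universal covariant representation in the Cuntz--Pimsner algebra $\cO_X$ \cite{Pimsner,Katsura}. We write $\cO_X^n$ for the spectral subspaces of the gauge action. The \emph{core} is
\[
\cF_X\coloneqq\cO_X^0=\varinjlim\End^0_A(X^{\ox n}).
\]
Each $\cO_X^n$ is an imprimitivity bimodule over $\cF_X$. By \cite{BGR,AEE} there is an automorphism $\alpha_X$ of $\cF_X\ox\K$ and an isomorphism
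\begin{equation}\label{eq:crossed}
\cO_X\ox\K\cong(\cF_X\ox\K)\rtimes_{\alpha_X}\Z
\end{equation}
that carries the gauge action to the dual action. If $\cF_X$ and $\cO_X$ are both simple, then no nonzero power of $\alpha_X$ is inner. Indeed, otherwise some nonzero power is implemented by an invariant unitary multiplier, and the crossed product has a nonscalar central multiplier.

\begin{defn}
Correspondences $X$ and $Y$ are \emph{gauge equivalent} if $\cO_X$ and $\cO_Y$ are gauge-equivariantly Morita equivalent.
\end{defn}

By \eqref{eq:crossed}, this holds whenever $\alpha_X$ and $\alpha_Y$ are outer conjugate. It also holds when $X$ and $Y$ are \emph{elementary strong shift equivalent}, meaning that $X\cong R\ox S$ and $Y\cong S\ox R$ for some correspondences $R$ and $S$; see \cite{MPT} and \cite[Section 3]{BMR}.

\subsection{Kasparov theory}
A proper $A$--$B$-correspondence $X$ has a class $[X]\in KK(A,B)$. \emph{We compose morphisms from left to right}, so that $[X\ox Y]=[X][Y]$ and matrices act on row vectors. The categories $KK$ and $KK^{\bT}$ are triangulated, and countable direct sums are coproducts \cite{MN}.

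Let $X$ be a correspondence over a nuclear algebra $A$. The inclusion of $A$ into the Toeplitz algebra of $X$ is an equivariant $KK$-equivalence \cite[Theorem 4.4 and Remark 4.10]{Pimsner}, and the Toeplitz extension becomes an exact triangle
\begin{equation}\label{eq:triangle}
A\xrightarrow{\ 1-t[X]\ }A\xrightarrow{\ \iota_A\ }\cO_X
\end{equation}
in $KK^{\bT}$. Here $\bT$ acts trivially on $A$, and $t$ is the standard character. Forgetting the action gives an exact triangle in $KK$ with first map $1-[X]$.

Following Dadarlat and Loring \cite{DL}, the \emph{total $K$-theory} of $D$ is the family of groups
\[
\uK(D)=\big(KK(C,D)\big)_C .
\]
Here $C$ runs through the $KK$-classes in the bootstrap class for which one $K$-group is cyclic and the other is zero. We call these algebras \emph{blocks}. Morphisms of total $K$-theory are required to commute with the Bockstein operations. The functor $\uK$ commutes with inductive limits. If $D$ and $D'$ satisfy the universal coefficient theorem (UCT), then every isomorphism $\uK(D)\to\uK(D')$ is induced by a $KK$-equivalence \cite{DL,RS}.

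\subsection{Two algebraic lemmas}
The following facts hold in every additive category with countable coproducts. We use them in $KK$ and for abelian groups. The first is Schanuel's trick.

\begin{lemma}\label{lem:schanuel}
Suppose that $\pi\colon P\to D$ and $\pi'\colon P'\to D$ factor through each other. Then the morphisms $P\oplus P'\to D$ with components $(\pi,0)$ and $(0,\pi')$ differ by an automorphism of $P\oplus P'$.
\end{lemma}
\begin{proof}
Each of them differs from $(\pi,\pi')$ by a unipotent triangular matrix.
\end{proof}

An automorphism is \emph{elementary} if it has the form $1-n$, where, for some decomposition $P_1\oplus P_2$ of its domain, $n$ maps $P_1$ to $P_2$ and vanishes on $P_2$. We write $P^{(\infty)}$ for the direct sum of countably many copies of $P$.

\begin{lemma}\label{lem:swindle}
If $U$ is an automorphism of $P$, then the automorphism $U\oplus1$ of $P\oplus P^{(\infty)}$ is a finite product of elementary automorphisms.
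\end{lemma}
\begin{proof}
We have
\[
U\oplus1\oplus1\oplus\cdots=(U\oplus U^{-1}\oplus U\oplus\cdots)(1\oplus U\oplus U^{-1}\oplus\cdots).
\]
After regrouping, and up to an identity summand, each factor has the form $V\oplus V^{-1}$. Whitehead's identity reads $V\oplus V^{-1}=w(V)w(-1)$, where
\[
w(V)=\begin{pmatrix}1&V\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-V^{-1}&1\end{pmatrix}\begin{pmatrix}1&V\\0&1\end{pmatrix}.\qedhere
\]
\end{proof}

\section{Splittings and strong shift equivalence}\label{sec:sse}

For a regular correspondence $X$ over $A$, an \emph{in-split} in the sense of \cite{BMR} is a factorisation
\[
A\xrightarrow{\ \alpha\ }C\xrightarrow{\ \psi\ }\End^0_A(X)
\]
of the left action into injective $*$-homomorphisms with $\alpha$ nondegenerate. It produces the correspondence $X\ox_\alpha C$ over $C$. Correspondences $X$ and $Y$ are \emph{Morita equivalent} if $X\cong M\ox Y\ox M^*$ for an imprimitivity bimodule $M$. Both operations are elementary strong shift equivalences. \emph{Strong shift equivalence} is the equivalence relation generated by the elementary ones.

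\begin{thm}\label{thm:decomposition}
Two regular and full correspondences are strong shift equivalent if and only if they are connected by finitely many in-splits, inverses of in-splits, and Morita equivalences.
\end{thm}
\begin{proof}
Bilich, Dor-On, and Ruiz \cite{BDR} show that the intermediate correspondences in a strong shift equivalence between regular and full correspondences may be chosen regular and full. So we may assume that $X\cong R\ox_BS$ and $Y\cong S\ox_AR$. Then $R$ and $S$ are full with injective left actions, and they are proper by \cite[Corollary 3.7]{Pimsner}.

Put $C=\End^0_B(R)$, let $\alpha$ be the left action on $R$, and let $\psi(T)=T\ox\Id_S$. Since $R$ and $S$ are regular, this is an in-split of $X$. The module $R$ is a $C$--$B$-imprimitivity bimodule, so
\[
X\ox_\alpha C\cong R\ox_BS\ox_AR\ox_BR^*\cong R\ox_BY\ox_BR^*.\qedhere
\]
\end{proof}

Out-splits cannot take the place of the Morita equivalences. To see this, we only need to know that an out-split of $X$ is an elementary strong shift equivalence in which $A$ embeds in $B$ and $R$ has the same underlying vector space as $X$ \cite[Section 5]{BMR}.

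\begin{example}
The identity correspondences of $\C$ and $M_2(\C)$ are Morita equivalent, but no chain of splittings and their inverses connects them through regular and full correspondences.

Indeed, let $X$ be the identity correspondence of $A=\K(H)$. In the proof above we then have $C=A$. So in-splits of $X$ are trivial, and any $Y$ that is elementary strong shift equivalent to $X$ is the identity correspondence of some $\K(H')$, with $R\cong\K(H',H)$. Suppose that $Y$ is an out-split of $X$ and that one of $H$ and $H'$ is finite dimensional. Then $H$ is finite dimensional, because $\K(H)$ embeds in $\K(H')$. Now $\dim R=\dim X$ gives $\dim H'=\dim H$.
\end{example}

It is also asked in \cite{BMR} whether every conjugacy between the path spaces of regular topological graphs comes from splittings. This is not the case.

\begin{example}
For a continuous surjection $f$ of a compact metrisable space $Z$, let $E_f$ be the topological graph with $E^0=E^1=Z$, range map $f$, and source map $\Id$. If $f(z)=z^2$ on $\bT$, then the path space of $E_f$ is the dyadic solenoid and its shift $\sigma$ is a homeomorphism. The graphs $E_f$ and $E_{\sigma^{-1}}$ therefore have conjugate path spaces.

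Among regular graphs, bijectivity of the source map is preserved and reflected by in-splits and out-splits, and it forces out-splits to be trivial. An in-split of $E_f$ factors $f$ into continuous surjections $Z\to Z'\to Z$, where $Z'$ is the new vertex space. So every graph connected to $E_{z^2}$ by splittings has a path connected vertex space, and the solenoid is not path connected.
\end{example}

\section{Symbol expansions}\label{sec:flow}

In this section we define flow equivalence of correspondences and identify its invariants.

\subsection{Noncommutative symbol expansions}
A symbol expansion of a directed graph inserts a new vertex in the middle of an edge. In terms of the graph correspondence, the edge spans a direct summand, and the two new edges factor this summand through the algebra $\C$ of the new vertex. This description makes sense in general.

\begin{defn}\label{defn:expansion}
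Let $X$ be a correspondence over $A$, and suppose that $X\cong X_0\oplus(R\ox_BS)$. Here $X_0$ is a proper $A$--$A$-correspondence (not necessarily regular or full), $R$ is a proper and full $A$--$B$-correspondence, and $S$ is a regular $B$--$A$-correspondence. The associated \emph{symbol expansion} of $X$ is the regular and full correspondence
\[
\widetilde X=\begin{pmatrix}X_0&R\\S&0\end{pmatrix}\quad\text{over }A\oplus B.
\]
\emph{Flow equivalence} is the equivalence relation generated by gauge equivalence and symbol expansion.
\end{defn}

\begin{lemma}\label{lem:corner}
The inclusion $A\to A\oplus B$ extends to an isomorphism of $\cO_X$ onto a full corner of $\cO_{\widetilde X}$.
\end{lemma}
\begin{proof}
Let $(\iota,j)$ be the universal covariant representation of $\widetilde X$, and define
\[
\beta(x\oplus r\ox s)=j(x)+j(r)j(s).
\]
Since $X_0$ and $R$ are orthogonal in $\widetilde X$, the pair $(\iota|_A,\beta)$ is a representation of $X$. We write $\phi$ for left actions and a superscript $(1)$ for the induced maps on compact operators. For $b\in B$, covariance gives $\iota(b)=j^{(1)}(\phi_S(b))$. Hence
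\[
j^{(1)}(\Theta_{rb,r'})=j(r)j^{(1)}(\phi_S(b))j(r')^*=\beta^{(1)}(\Theta_{rb,r'}\ox\Id_S),
\]
so $j^{(1)}(T)=\beta^{(1)}(T\ox\Id_S)$ for all $T\in\End^0_B(R)$. For $a\in A$ we obtain
\[
\iota(a)=j^{(1)}(\phi_{X_0}(a))+j^{(1)}(\phi_R(a))=\beta^{(1)}(\phi_X(a)).
\]
Thus $(\iota|_A,\beta)$ is covariant. The circle action on $\cO_{\widetilde X}$ that gives $X_0$ and $R$ degree one and $S$ degree zero is a gauge action for this representation. By the gauge-invariant uniqueness theorem \cite[Theorem 6.4]{Katsura}, it embeds $\cO_X$ in $p\cO_{\widetilde X}p$, where $p$ is the multiplier projection determined by the summand $A$.

This corner is densely spanned by $\iota(A)$ and products $j(\xi)j(\eta)^*$, where $\xi$ and $\eta$ are composable words in $X_0$, $R$, and $S$ that begin in $A$ and end in the same summand. Words ending in $A$ lie in the image of $\cO_X$. If they end in $B$, we insert $\iota(b)=j^{(1)}(\phi_S(b))$ between them, with $b$ in an approximate unit of $B$, and so reduce to the first case. The corner is full because $R$ is full.
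\end{proof}

The next lemma is the noncommutative form of the row operation of \cite{Franks,BW}.

\begin{lemma}\label{lem:row}
Let $X_0$ be a correspondence over $A=A_1\oplus A_2$, and let $N$ be a proper and full $A_1$--$A_2$-correspondence. Then
\[
X=X_0\oplus N\qquad\text{and}\qquad X'=X_0\oplus(N\ox_AX_0)
\]
are flow equivalent, and $1-[X]=(1-[N])(1-[X'])$.
\end{lemma}
\begin{proof}
Write $X_0=(X_{ij})$ as a $2\times2$ matrix. We have $N\ox_AX_0=N\ox_{A_2}S$, where $S=(X_{21}\ X_{22})$. The resulting symbol expansion of $X'$ is
\[
\begin{pmatrix}X_{11}&X_{12}&N\\X_{21}&X_{22}&0\\X_{21}&X_{22}&0\end{pmatrix}
\cong
\begin{pmatrix}A_1&0\\0&A_2\\0&A_2\end{pmatrix}\ox_A
\begin{pmatrix}X_{11}&X_{12}&N\\X_{21}&X_{22}&0\end{pmatrix}.
\]
The product in the opposite order is $X$, so this expansion is elementary strong shift equivalent to $X$. The formula follows from $[N]^2=0$.
\end{proof}

\subsection{The Bowen--Franks module}

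\begin{defn}
The \emph{Bowen--Franks module} $\BF(X)$ of a correspondence $X$ over $A$ is the image of $\uK(A)$ in $\uK(\cO_X)$.
\end{defn}

For nuclear $A$, the triangle \eqref{eq:triangle} identifies $\BF(X)$ with the cokernel of $1-[X]$ on $\uK(A)$.

\begin{prop}\label{prop:invariant}
If $X$ and $Y$ are flow equivalent, then there is a Morita equivalence between $\cO_X$ and $\cO_Y$ that carries $\BF(X)$ onto $\BF(Y)$.
\end{prop}
\begin{proof}
Multiplication gives an isomorphism $X^{\ox n}\ox_A\cO_X\cong\cO_X$ of $\End^0_A(X^{\ox n})$--$\cO_X$-correspondences. This has two consequences. First, $[X][\iota_A]=[\iota_A]$. Second, since $X^{\ox n}$ is full, $\uK(\End^0_A(X^{\ox n}))$ and $\uK(A)$ have the same image in $\uK(\cO_X)$. By continuity, $\BF(X)$ is the image of $\uK(\cF_X)$.

For a symbol expansion, the first consequence applied to $\widetilde X$ gives $[\iota_B]=[S][\iota_A]$. So $\BF(\widetilde X)$ is the image of $\uK(A)$, and Lemma~\ref{lem:corner} provides the required Morita equivalence.

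Now let $M$ be an equivariant $\cO_X$--$\cO_Y$-imprimitivity bimodule with spectral subspaces $M^n$. As $\cO_X^n$ and $\cO_Y^n$ are imprimitivity bimodules over the cores, we have $M^n=\overline{\cO_X^nM^0}=\overline{M^0\cO_Y^n}$. The right inner products of $M^n$ therefore span the same ideal of $\cF_Y$ for every $n$, and fullness of $M$ shows that this ideal is $\cF_Y$. The same holds on the left. So $M^0$ is an $\cF_X$--$\cF_Y$-imprimitivity bimodule with $M^0\ox_{\cF_Y}\cO_Y\cong M$. It follows that $M$ carries the image of $\uK(\cF_X)$ onto that of $\uK(\cF_Y)$.
\end{proof}

\begin{example}\label{ex:doubling}
Let $X$ be the correspondence of the topological graph with $E^0=E^1=\bT$, $r(z)=z$, and $s(z)=z^2$. Then $\cO_X$ is a Kirchberg algebra, and $[X]$ acts as $2$ on $K_0(C(\bT))$ and as $1$ on $K_1(C(\bT))$ \cite{KatsuraIV}. Hence $K_*(\cO_X)=(\Z,\Z)$, and by the Kirchberg--Phillips theorem $\cO_X$ is Morita equivalent to the algebra of the graph with matrix $\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$. However, $\BF(X)$ contains $K_1(\cO_X)$, whereas the Bowen--Franks module of a correspondence over an AF algebra meets $K_1$ trivially. So $X$ is not flow equivalent to any correspondence over an AF algebra.
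\end{example}

\section{Purely infinite correspondences}\label{sec:pi}

We now prove the converse of Proposition~\ref{prop:invariant} in the absence of traces.

\begin{defn}
A correspondence $X$ over a nuclear $C^*$-algebra is \emph{purely infinite} if $\cF_X$ is a Kirchberg algebra and $\cO_X$ is simple.

Let $P$ be nuclear and let $a\in KK(P,P)$. A \emph{realisation} of $(P,a)$ is a purely infinite correspondence $X$ over an algebra $A$ for which some $KK$-equivalence $A\to P$ intertwines $[X]$ and $a$.
\end{defn}

We use three known results.
\begin{enumerate}
\item Every nuclear algebra is $KK$-equivalent to a unital Kirchberg algebra. If $A_1$ and $A_2$ are unital Kirchberg algebras, then every class in $KK(A_1,A_2)$ is represented by a nonzero $*$-homomorphism $A_1\to A_2\ox\K$, and hence by a regular and full correspondence; see \cite{Phillips} and \cite[Chapter 8]{RordamBook}.
\item If $X$ is a correspondence over a unital algebra $A$ with no nontrivial $X$-invariant ideals, and no $X^{\ox n}$ with $n\ge1$ is isomorphic to $A$, then $\cO_X$ is simple \cite[Theorem 3.9]{Schweizer}.
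\item Pointwise outer actions of $\Z$ on stable Kirchberg algebras are cocycle conjugate if they are $KK^{\Z}$-equivalent \cite[Theorem A]{GS}.
\end{enumerate}

\begin{lemma}\label{lem:realise}
Let $A_1$ and $A_2$ be unital Kirchberg algebras. A correspondence over $A_1\oplus A_2$ whose four entries are all nonzero is purely infinite. Consequently, every pair $(P,a)$ has a realisation.
\end{lemma}
\begin{proof}
Each $\End^0(X^{\ox n})$ is a sum of two Kirchberg algebras, and each of its nonzero elements is full in $\End^0(X^{\ox(n+1)})$. So $\cF_X$ is a Kirchberg algebra. Neither summand of $A_1\oplus A_2$ is invariant, and all four entries of $X^{\ox n}$ are nonzero, so $\cO_X$ is simple by (ii). For the last statement, write $P=P\oplus0$ and apply (i).
\end{proof}

\begin{lemma}\label{lem:unique}
For every nuclear $W$, each realisation of $(P,a)$ is gauge equivalent to each realisation of $(P\oplus W,a\oplus0)$.
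\end{lemma}
\begin{proof}
Call the realisations $X$ and $Y$. By \eqref{eq:triangle}, $\cO_X$ and $\cO_Y$ are cones in $KK^{\bT}$ of $1-ta$ and $(1-ta)\oplus1$, so they are $KK^{\bT}$-equivalent. By \eqref{eq:crossed} and Baaj--Skandalis duality \cite{BaSk}, the actions generated by $\alpha_X$ and $\alpha_Y$ are $KK^{\Z}$-equivalent. They are pointwise outer, so they are cocycle conjugate by (iii).
\end{proof}

Taking $W=0$, we see that $(P,a)$ determines a flow equivalence class.

\begin{lemma}\label{lem:auto}
If $1-a=U(1-a')$ for an invertible $U\in KK(P,P)$, then $(P,a)$ and $(P,a')$ determine the same flow equivalence class.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:unique} we may add the summand $(P^{(\infty)},0)$ to both pairs. By Lemma~\ref{lem:swindle} it is then enough to treat $P=P_1\oplus P_2$ and $U=1-n$ with $n\in KK(P_1,P_2)$. We may take $P_1$ and $P_2$ to be unital Kirchberg algebras. Choose $X_0$ with four nonzero entries and $[X_0]=a-n$, and choose a nonzero $N$ with $[N]=n$. The correspondences $X$ and $X'$ of Lemma~\ref{lem:row} are flow equivalent, and by Lemma~\ref{lem:realise} they realise $(P,a)$ and $(P,a')$.
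\end{proof}

We obtain a criterion for flow equivalence that does not need the UCT.

\begin{prop}\label{prop:criterion}
Let $X$ and $Y$ be purely infinite correspondences over $A$ and $B$. Suppose there is a $KK$-equivalence $\kappa\colon\cO_X\to\cO_Y$ such that $[\iota_A]\kappa$ and $[\iota_B]$ factor through each other in $KK$. Then $X$ and $Y$ are flow equivalent.
\end{prop}
\begin{proof}
On $P=A\oplus B$ put $a=[X]\oplus0$ and $b=0\oplus[Y]$. By \eqref{eq:triangle}, the morphisms $1-a$ and $1-b$ are fibres of the morphisms $P\to\cO_Y$ with components $([\iota_A]\kappa,0)$ and $(0,[\iota_B])$. By Lemma~\ref{lem:schanuel} these two morphisms differ by an automorphism $V$ of $P$. Completing $V$ to an isomorphism of triangles gives an automorphism $U$ with $(1-a)V=U(1-b)$. Then
\[
1-a=UV^{-1}(1-VbV^{-1}).
\]
The pairs $(P,b)$ and $(P,VbV^{-1})$ have the same realisations, so the result follows from Lemmas~\ref{lem:unique} and~\ref{lem:auto}.
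\end{proof}

\begin{thm}\label{thm:pi}
Let $X$ and $Y$ be purely infinite correspondences over algebras $A$ and $B$ that satisfy the UCT and whose $K$-groups are direct sums of cyclic groups. Then $X$ and $Y$ are flow equivalent if and only if there is an isomorphism $\uK(\cO_X)\to\uK(\cO_Y)$ that carries $\BF(X)$ onto $\BF(Y)$.
\end{thm}
\begin{proof}
Necessity is Proposition~\ref{prop:invariant}. For sufficiency, $\cO_X$ and $\cO_Y$ satisfy the UCT by \eqref{eq:triangle}, so the isomorphism is induced by a $KK$-equivalence $\kappa$. By the UCT, $A$ is $KK$-equivalent to a countable direct sum of blocks $C_i$. The restriction of $[\iota_A]\kappa$ to $C_i$ is an element of $\BF(Y)$, which means that it factors through $[\iota_B]$. The direct sum is a coproduct, so $[\iota_A]\kappa$ factors through $[\iota_B]$. The same argument gives the opposite factorisation, and Proposition~\ref{prop:criterion} applies.
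\end{proof}

Tensoring $X$ externally with the identity correspondence of $\cO_\infty$ replaces $\cO_X$ and $\cF_X$ by $\cO_X\ox\cO_\infty$ and $\cF_X\ox\cO_\infty$, and it does not change the invariant. This gives a statement that allows stably finite cores.

\begin{cor}
Let $A$ and $B$ be nuclear algebras that satisfy the UCT and whose $K$-groups are direct sums of cyclic groups. Let $X$ and $Y$ be correspondences over them with simple cores and simple Cuntz--Pimsner algebras. Then $X\ox\cO_\infty$ and $Y\ox\cO_\infty$ are flow equivalent if and only if $(\uK(\cO_X),\BF(X))\cong(\uK(\cO_Y),\BF(Y))$.
\end{cor}

\begin{example}
Integral $K$-theory does not suffice in Theorem~\ref{thm:pi}. Let $X$ realise $(\C^{(\infty)},a)$, where $1-a$ is the backward shift. This is a split epimorphism with fibre $\C$, so $K_*(\cO_X)=(0,\Z)$ and $\BF(X)=0$.

Let $M$ be the block with $K_0(M)=\Z/2$, and let $q\in KK(\C,M)$ be the generator. Let $Y$ realise $(\C^{(\infty)}\oplus M^{(\infty)},b)$, where $1-b$ maps the first copy of $\C$ to the first copy of $M$ by $q$, shifts the other copies of $\C$ backwards, and shifts the copies of $M$ forwards. Then $\cO_Y$ is a cone of $q$. So $K_*(\cO_Y)=(0,\Z)$, and $\BF(Y)$ meets integral $K$-theory trivially. But $\BF(Y)\neq0$, because the identity of $M$ does not factor through $q$.
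\end{example}

\section{Correspondences over AF algebras}\label{sec:AF}

Directed graphs have AF cores, and for these every move must respect an order structure. If $X$ is a correspondence over an AF algebra $A$, then $K_0(\cF_X)$ is the dimension group $\varinjlim(K_0(A),[X])$. The class $[X]$ induces an order automorphism of this group, which determines $K_0(\alpha_X)$. Moreover, $K_0(\cO_X)=\coker(1-[X])$ and $K_1(\cO_X)=\ker(1-[X])$, computed on either $K_0(A)$ or $K_0(\cF_X)$.

\begin{defn}
A correspondence $X$ over an AF algebra is \emph{mixing} if $K_0(\cF_X)$ is a simple dimension group with a unique state $\tau$ up to scaling, and $[X]$ multiplies $\tau$ by a number $\lambda>1$.
\end{defn}

By the Perron--Frobenius theorem, the correspondence of a primitive matrix other than $(1)$ is mixing.

\begin{thm}\label{thm:AF}
Let $X$ and $Y$ be mixing correspondences over AF algebras with free $K_0$-groups. The following are equivalent:
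\begin{enumerate}
\item $X$ and $Y$ are flow equivalent;
\item $\cO_X$ and $\cO_Y$ are Morita equivalent;
\item $K_0(\cO_X)\cong K_0(\cO_Y)$ and $K_1(\cO_X)\cong K_1(\cO_Y)$.
\end{enumerate}
\end{thm}

The proof occupies the next three subsections. We first use expansions to give the two traces the same range and the same scaling factor. We then perform the swindle in the kernel of the trace.

\subsection{Triples}
Let $G$ be a countable torsion-free abelian group, let $\Omega$ be a compact metrisable space, and let $\Phi\colon G\to C(\Omega,\R)$ be a homomorphism with dense range. In the \emph{strict order}, a nonzero element is positive if its image is a strictly positive function. This makes $G$ a simple dimension group, and hence the ordered $K_0$-group of a simple stable AF algebra \cite{EHS}. By Elliott's theorem \cite{Elliott}, order isomorphisms between such groups lift to isomorphisms of the algebras. Nonzero positive homomorphisms lift to $*$-homomorphisms, and hence to regular and full correspondences.

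\begin{defn}
A \emph{triple} $(H,\tau,a)$ consists of a countable free abelian group $H$, a nonzero homomorphism $\tau\colon H\to\R$, and an endomorphism $a$ of $H$ with $a\tau=\lambda\tau$ for some $\lambda>1$. We call $\lambda$ its \emph{eigenvalue} and the image of $\tau$ its \emph{range}.

The map $\tau$ extends to $G=\varinjlim(H,a)$ with dense image, and we give $G$ the strict order. A correspondence $X$ over an AF algebra \emph{realises} the triple if there is an order isomorphism $K_0(\cF_X)\cong G$ that intertwines $[X]$ and $a$.
\end{defn}

Every triple is realised by an automorphism of a stable AF algebra. Conversely, each correspondence in Theorem~\ref{thm:AF} realises the triple $(K_0(A),\tau,[X])$, since a noncyclic simple dimension group carries the strict order defined by its states.

Bratteli and Kishimoto \cite{BK}, extending \cite{EK}, proved the following. Two automorphisms of a simple stable AF algebra with a unique trace up to scaling are outer conjugate if they agree on $K_0$ and do not preserve the trace. Hence any two realisations of a triple are gauge equivalent. We call two triples \emph{equivalent} if their realisations are flow equivalent.

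We shall often use triples of the following kind. Let $H_1$ and $H_2$ be countable free abelian groups, strictly ordered by homomorphisms $\tau_i\colon H_i\to\R$ with dense range. An endomorphism $x=(x_{ij})$ of $H_1\oplus H_2$ has \emph{trace matrix} $(t_{ij})$ if $x_{ij}\tau_j=t_{ij}\tau_i$ for all $i,j$. Suppose that this matrix is primitive, with Perron eigenvalue greater than $1$ and positive right eigenvector $v$, and that $x_{ij}=0$ whenever $t_{ij}=0$. Then $x$ is induced by a correspondence over the sum of the two associated AF algebras. By the Perron--Frobenius theorem, every such correspondence realises $(H_1\oplus H_2,\,v_1\tau_1+v_2\tau_2,\,x)$.

\subsection{Changing the trace}

\begin{lemma}\label{lem:range}
Let $(H,\tau,a)$ be a triple with eigenvalue $\lambda$ whose range contains $1$, and let $\F$ be a countable subfield of $\R$ containing the range. Then the triple is equivalent to one with range $\F$.
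\end{lemma}
\begin{proof}
Let $\Lambda=\Z[\lambda,\lambda^{-1}]$, a dense subring of $\R$ contained in $\F$. We may replace $H$ by $\bigoplus_{k\ge0}H$, where $a$ acts as before on copy $0$ and maps copy $k\geq1$ identically to copy $k-1$, and where the trace on copy $k$ is $\lambda^{-k}\tau$. This does not change the limit. So we may assume that the range $\Gamma$ is a $\Lambda$-module with $\Lambda\subseteq\Gamma\subseteq\F$.

Let $\Omega$ be the Cantor group $\{\pm1\}^{\mathbb N}$ with Haar measure $\omega$, and enumerate its characters as $w_0=1,w_1,w_2,\dots$. Put $\widetilde H=\bigoplus_{n\ge0}H$ and define
\[
\Phi\colon\widetilde H\to C(\Omega,\R),\qquad\Phi\big((h_n)_n\big)=\sum_n\tau(h_n)w_n .
\]
This map has dense range, and we give $\widetilde H$ the strict order. Let $q$ be the projection onto copy $0$, and let $\tilde a=a\oplus0$. Under $\Phi$ these act as $f\mapsto\omega(f)1$ and $f\mapsto\lambda\omega(f)1$. So $\tilde a$ is positive, and any correspondence inducing it realises $(H,\tau,a)$.

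Fix $0<\varepsilon<\min(1,\lambda-1)$. We claim that there are a rational number $\mu>1$, a row-finite matrix $(k_{mn})_{m,n\geq0}$ over $\Lambda$, and numbers $r_n\in\F$ with $r_0=1$ such that
\[
\sum_{m,n}|k_{mn}|<\varepsilon,\qquad\sum_{n\ge1}|r_n|<1,\qquad\sum_n\Lambda r_n=\F,
\]
and
\begin{equation}\label{eq:eigen}
\sum_nk_{mn}r_n=c_m\coloneqq\frac{(\lambda-1+\mu^{-1})\delta_{m0}-\mu r_m}{1-\mu^{-1}}\qquad\text{for all }m\geq0.
\end{equation}
The equation $\mu=\lambda-1+\mu^{-1}$ has a root greater than $1$. Choose a rational $\mu>1$ so close to this root that $|c_0|<\varepsilon/2$. Put $C=\mu^2/(\mu-1)$, so that $|c_m|=C|r_m|$ for $m\ge1$, and choose $0<\delta<1$ with $(C+4)\delta<\varepsilon/2$.

We choose $r_n\in\F$ with $|r_n|\le\delta2^{-n}$ recursively for $n\geq1$. For even $n$, we let $r_n$ run through the elements of $\F$, each multiplied by a sufficiently small power of $\lambda$. For $n=2m+1$, the number $c_m\in\F$ is already defined. Let $k_{mn}\le\delta2^{-m}$ be a power of $\lambda$, and choose $k_{m0}\in\Lambda$ so close to $c_m$ that
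\[
r_n\coloneqq(c_m-k_{m0})/k_{mn}
\]
satisfies the required bound. All other entries of $k$ are zero. Then \eqref{eq:eigen} holds, and
\[
\sum_{m,n}|k_{mn}|\le\sum_m\big(|c_m|+2\delta2^{-m}\big)\le|c_0|+(C+4)\delta<\varepsilon .
\]
This proves the claim.

The operator $w_m\mapsto\sum_nk_{mn}w_n$ is an integral operator whose kernel is continuous and bounded by $\varepsilon$. It preserves $\Phi(\widetilde H)$, so by freeness it lifts to an endomorphism $\tilde k$ of $\widetilde H$. Put $a_2=q+\tilde k$ and $a_1=\tilde a-a_2$. Both act by integral operators with strictly positive continuous kernels, so both are induced by correspondences $X_1$ and $X_2$ over the simple AF algebra $A$ with $K_0(A)=\widetilde H$. The sum $X_1\oplus X_2$ realises $(H,\tau,a)$. Its symbol expansion along $X_2=X_2\ox_AA$ induces
\[
b=\begin{pmatrix}a_1&a_2\\1&0\end{pmatrix},\qquad\text{with}\quad b^2=\begin{pmatrix}a_1^2+a_2&a_1a_2\\a_1&a_2\end{pmatrix}.
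\]

Define $\rho((h_n)_n)=\sum_n\tau(h_n)r_n$. This functional has range $\F$, and it is integration against the strictly positive density $\sum_nr_nw_n$. Equation \eqref{eq:eigen} says that $(a_1+\mu^{-1}a_2)\rho=\mu\rho$. So the functional $\tilde\rho$ on $\widetilde H\oplus\widetilde H$ with components $(\rho,\mu^{-1}\rho)$ satisfies $b\tilde\rho=\mu\tilde\rho$.

The map $b^2$ acts on $C(\Omega\sqcup\Omega,\R)$ with a strictly positive continuous kernel. By Jentzsch's theorem, the Perron--Frobenius theorem for such kernels, the function associated with $\mu^{-2j}hb^{2j}$ converges uniformly to $\tilde\rho(h)g$ as $j\to\infty$, where $g$ is a fixed strictly positive function. Hence $hb^{2j}$ is eventually strictly positive if and only if $\tilde\rho(h)>0$. The expansion therefore realises $(\widetilde H\oplus\widetilde H,\tilde\rho,b)$.
\end{proof}

\begin{lemma}\label{lem:eigenvalue}
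Let $(H,\tau,a)$ be a triple whose range is a field $\F$, with eigenvalue $\lambda$. For each $\mu\in\F$ with $1<\mu<\lambda$, it is equivalent to a triple with range $\F$ and eigenvalue $\mu$.
\end{lemma}
\begin{proof}
By iterating, we may assume that $\mu^2>\lambda$. The numbers
\[
\lambda_1=\frac{\mu^2-\lambda}{\mu-1}\qquad\text{and}\qquad\lambda_2=\frac{\mu(\lambda-\mu)}{\mu-1}
\]
are positive elements of $\F$, with $\lambda_1+\lambda_2=\lambda$ and $\lambda_1+\mu^{-1}\lambda_2=\mu$. By freeness there is an endomorphism $a_2$ with $a_2\tau=\lambda_2\tau$. Put $a_1=a-a_2$, and give $H$ the strict order. As in the previous proof, a realisation of the triple has a symbol expansion inducing $\left(\begin{smallmatrix}a_1&a_2\\1&0\end{smallmatrix}\right)$. Its trace matrix $\left(\begin{smallmatrix}\lambda_1&\lambda_2\\1&0\end{smallmatrix}\right)$ is primitive, with Perron eigenvalue $\mu$ and right eigenvector $(1,\mu^{-1})$.
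\end{proof}

\subsection{Infinitesimal row operations}
Throughout this subsection, $(H,\tau,a)$ and $(H,\tau,a')$ are triples with the same eigenvalue $\lambda$, and their common range is a field $\F$.

\begin{lemma}\label{lem:infinitesimal}
Suppose that $H=H_1\oplus W$, where $\tau$ vanishes on $W$. Let $n\colon W\to H_1$ satisfy $n\tau=0$, and extend $n$ by zero on $H_1$. If $1-a=(1-n)(1-a')$, then the two triples are equivalent.
\end{lemma}
\begin{proof}
We cannot use $W$ as the $K_0$-group of a summand, because it carries no trace. So let $T$ be a copy of $H_1$ with the same trace, and put
\[
H_2=W\oplus T,\qquad\widetilde H=H_1\oplus H_2=H\oplus T .
\]
The traces $\tau_1$ on $H_1$ and $\tau_2$ on $H_2$ both have range $\F$. Let $\sigma\colon H\to\widetilde H$ be the inclusion, and let $p\colon\widetilde H\to H$ be the retraction that identifies $T$ with $H_1$. Define $\kappa\colon H_1\to\ker p$ by $h\mapsto(-h,0,h)$. By freeness there is $u\colon H\to H_1$ with $u\tau=\frac\lambda2\tau$. Set
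\[
\tilde a=p(a\sigma+u\kappa),\qquad\tilde n=pn\sigma,\qquad\tilde a'=\tilde a-\tilde n(1-\tilde a).
\]
The map $\tilde n$ sends $H_2$ to $H_1$ and vanishes on $H_1$, and $1-\tilde a'=(1+\tilde n)(1-\tilde a)$.

Both $\tilde a$ and $\tilde a'$ vanish on $\ker p$, and on the quotient $H$ they induce $a$ and $a'$. We have $\tilde a\tau_j=\frac\lambda2(\tau_1+\tau_2)$ and $\tilde n\tau_j=0$ for $j=1,2$. So $\tilde a$ and $\tilde a'$ both have the trace matrix with all entries $\lambda/2$. It follows that correspondences inducing them realise $(H,\tau,a)$ and $(H,\tau,a')$, respectively.

Choose a rational $0<\varepsilon<\lambda/2$ and a homomorphism $m\colon H_2\to H_1$ with $m\tau_1=\varepsilon\tau_2$. Then $m$ and $m+\tilde n$ are nonzero and positive, and so are all entries of $\tilde a-m-\tilde n$ and of $\tilde a'-m$. We lift these maps to correspondences and apply Lemma~\ref{lem:row}, with the two summands interchanged, to the decompositions
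\[
\tilde a=(\tilde a-m-\tilde n)+(m+\tilde n)\qquad\text{and}\qquad\tilde a'=(\tilde a'-m)+m .
\]
The two resulting correspondences induce the same map $c$, since
\[
1-c=(1+m+\tilde n)(1-\tilde a)=(1+m)(1-\tilde a').
\]
The trace matrix of $c$ has positive entries, and its row sums are $\lambda$ and $\lambda+\varepsilon(\lambda-1)$. Its Perron eigenvalue therefore exceeds $1$. So the two correspondences realise the same triple, and they are gauge equivalent.
\end{proof}

\begin{lemma}\label{lem:AFauto}
If $1-a'=U(1-a)$ for an automorphism $U$ of $H$, then the two triples are equivalent.
\end{lemma}
\begin{proof}
Composing with $\tau$ gives $U\tau=\tau$. Let $\widehat H=H\oplus T\oplus W$, where $T$ is a copy of $H$ with trace $\tau$ and $W=H^{(\infty)}$ has trace zero. Define
\[
\hat a\colon(h,t,w)\mapsto(ha+ta,0,0),\qquad\hat a'\colon(h,t,w)\mapsto(ha'+ta,0,0).
\]
These define triples with the same limits as $a$ and $a'$. Moreover, $1-\hat a'=\widehat U(1-\hat a)$ for $\widehat U=U\oplus1\oplus1$.

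The subgroup $H^0=\{(h,-h,0):h\in H\}$ has trace zero, and $\widehat H=H^0\oplus T\oplus W$. The map $\widehat U$ sends $(h,-h,0)$ to
\[
(hU,-hU,0)+(0,hU-h,0),
\]
and the second term has trace zero. So $\widehat U$ is the product of an elementary automorphism given by a map $H^0\to T\cap\ker\tau$ and the automorphism that acts as $U$ on $H^0$ and fixes $T\oplus W$. By Lemma~\ref{lem:swindle}, the latter is a product of elementary automorphisms of $H^0\oplus W$, extended by the identity on $T$.

Each of these factors preserves the trace, so multiplying $1-\hat a$ by them one at a time gives a sequence of triples with eigenvalue $\lambda$. Each factor has the form required in Lemma~\ref{lem:infinitesimal}, so consecutive triples are equivalent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AF}]
Proposition~\ref{prop:invariant} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is clear.

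Assume (iii). Rescale the two traces so that their ranges contain $1$, and choose a countable field $\F\subseteq\R$ containing both ranges. By Lemmas~\ref{lem:range} and~\ref{lem:eigenvalue}, we may assume that $X$ and $Y$ realise triples $(H,\tau,a)$ and $(H',\tau',a')$ with range $\F$ and a common eigenvalue $\lambda$. These replacements preserve (iii). Identify $\coker(1-a)$ and $\coker(1-a')$ with a single group $D$.

The quotient map and the trace together give a homomorphism $H\to D\oplus\F$. It is surjective, because $\tau$ maps the image of $1-a$ onto $(1-\lambda)\F=\F$. The same holds for $H'\to D\oplus\F$. By freeness, these two surjections factor through each other.

Pass to $(H\oplus H',\tau\oplus0,a\oplus0)$ and $(H\oplus H',0\oplus\tau',0\oplus a')$, which does not change the limits. After applying the automorphism of Lemma~\ref{lem:schanuel}, we may assume that $H=H'$, that $\tau=\tau'$, and that $1-a$ and $1-a'$ have the same image $I$. The group $I$ is free, so both surjections $H\to I$ split. Their kernels are $K_1(\cO_X)$ and $K_1(\cO_Y)$, which are isomorphic. Hence $1-a'=U(1-a)$ for an automorphism $U$ of $H$, and Lemma~\ref{lem:AFauto} gives (i).
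\end{proof}

\subsection{The Cuntz splice}

\begin{cor}\label{cor:splice}
Let $E$ and $F$ be strongly connected finite graphs, each containing more than one simple cycle. Their graph correspondences are flow equivalent if and only if $C^*(E)$ and $C^*(F)$ are Morita equivalent. In particular, $E$ is connected to its Cuntz splice by finitely many symbol expansions, inverses of symbol expansions, and gauge equivalences of correspondences over AF algebras.
\end{cor}
\begin{proof}
Classical splittings and symbol expansions connect each of the graphs to a primitive one \cite{Franks,PS}, and Theorem~\ref{thm:AF} applies to these. Every correspondence in its proof has an AF coefficient algebra. The Cuntz splice preserves strong connectedness and $K$-theory.
\end{proof}

\begin{rmk}
Corollary~\ref{cor:splice} becomes false if gauge equivalence is replaced by strong shift equivalence in Definition~\ref{defn:expansion}. Suppose that $A$ is a finite direct sum of algebras $\K(H)$, and that $R\ox_BS$ is a summand of $X$ with $R$ full and $S$ regular. Then $B$ embeds in $\End^0_A(S)$, so it is a direct sum of algebras $\K(H)$. The sum is finite, because each of its terms contributes a nonzero summand to the proper correspondence $X$. Strong shift equivalences and expansions that start from a finite graph therefore stay among finite integer matrices, where they preserve $\det(1-[X])$.
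\end{rmk}

\end{document}
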